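\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[M\"obius cross energy and linking number]{M\"obius cross energy of links with large linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $\Lambda_*$ in the inequality
\[
\iint\frac{|\gamma_1'(s)||\gamma_2'(t)|}{|\gamma_1(s)-\gamma_2(t)|^2}\,ds\,dt\geq\Lambda_*|\lk(\gamma_1,\gamma_2)|
\]
for two disjoint closed curves in $\bbr^3$. The Gauss linking integral gives $\Lambda_*\geq4\pi=12.566\ldots$ and the Hopf link gives $\Lambda_*\leq2\pi^2=19.739\ldots$. The theorem of Agol, Marques and Neves improves the lower bound when $|\lk|=1$, but gives nothing more when $|\lk|\geq2$. We prove that
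\begin{enumerate}
\item[$(1)$] $\Lambda_*>15.2$, so that $4\pi$ is not the optimal constant, not even asymptotically for large linking numbers;
\item[$(2)$] the inequality holds with the sharp constant $2\pi^2$ if one component lies on a round sphere.
\end{enumerate}
The proof of $(1)$ rests on two-point integral formulas for a pair of minimal disks in $\bbh^4$. Whether $\Lambda_*=2\pi^2$ is not decided here.

\vspace{3mm}\noindent{\bf Keywords:} M\"obius cross energy; Linking number; Minimal surfaces in hyperbolic space.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 57K10; 53A10; 49Q10.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the M\"obius cross energy
\begin{equation}\label{energy}
E(\gamma_1,\gamma_2)=\int_{\bbs^1\times\bbs^1}\frac{|\gamma_1'(s)||\gamma_2'(t)|}{|\gamma_1(s)-\gamma_2(t)|^2}\,ds\,dt
\end{equation}
of a link, that is, of a pair of Lipschitz curves $\gamma_1,\gamma_2:\bbs^1\to\bbr^3$ with disjoint images. It is the two-component version of O'Hara's knot energy \cite{O1991}. Freedman, He and Wang \cite{FHW1994} showed that it is invariant under M\"obius transformations.

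The energy \eqref{energy} controls the topology of the link. Indeed, the Gauss formula
\[
\lk(\gamma_1,\gamma_2)=\frac1{4\pi}\int_{\bbs^1\times\bbs^1}\frac{\det(\gamma_1',\gamma_2',\gamma_1-\gamma_2)}{|\gamma_1-\gamma_2|^3}\,ds\,dt
\]
yields at once (cf. \cite{AMN2016,FHW1994})
\begin{equation}\label{gauss}
E(\gamma_1,\gamma_2)\geq4\pi|\lk(\gamma_1,\gamma_2)|.
\end{equation}
It was conjectured in \cite{FHW1994} that the least energy of a non-split link is $2\pi^2$, the energy of the standard Hopf link. Kim and Kusner \cite{KK1993} computed the energies of torus links. He \cite{H2002} proved that a minimizer is topologically a Hopf link, which reduces the conjecture to the case $|\lk|=1$. That case was settled by Agol, Marques and Neves with min-max theory.

\begin{theorem}[\cite{AMN2016}]\label{thmAMN}
If $|\lk(\gamma_1,\gamma_2)|=1$, then $E(\gamma_1,\gamma_2)\geq2\pi^2$.
\end{theorem}

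A gap theorem near the Hopf link was obtained recently in \cite{LL2026}. These results concern the bottom of the energy range. Since $8\pi>2\pi^2$, they add nothing to \eqref{gauss} for $|\lk|\geq2$, and to our knowledge \eqref{gauss} is the best published bound there. This leads to the problem of finding
\[
\Lambda_*=\inf\bigg\{\frac{E(\gamma_1,\gamma_2)}{|\lk(\gamma_1,\gamma_2)|}\ \bigg|\ \lk(\gamma_1,\gamma_2)\neq0\bigg\}\in[4\pi,2\pi^2].
\]
Running several times through one component multiplies $E$ and $\lk$ by the same factor. Hence $\Lambda_*$ is also the lower limit of $E/|\lk|$ as $|\lk|\to\infty$. The first question is whether the gain in Theorem~\ref{thmAMN} is a bounded effect, so that $\Lambda_*=4\pi$, or whether it grows with the linking number. Our main result answers this question.

\begin{theorem}\label{thm1}
Every link satisfies $E(\gamma_1,\gamma_2)\geq\Lambda|\lk(\gamma_1,\gamma_2)|$, where
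\[
\Lambda=\frac{2\pi^2}{3}\sqrt{\frac{11}{2}}\,(75\log2-51)=15.215\ldots.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm1} improves \eqref{gauss} by more than $21\%$ for every nonzero linking number. It does not determine $\Lambda_*$. We expect that $\Lambda_*=2\pi^2$, but we have not been able to prove this.
\end{remark}

The expected value is correct for a large class of links, as a reflection argument based on Theorem~\ref{thmAMN} shows.

\begin{theorem}\label{thm2}
If $\gamma_1$ is a Jordan curve contained in a round sphere or a plane, then
\[
E(\gamma_1,\gamma_2)\geq2\pi^2|\lk(\gamma_1,\gamma_2)|.
\]
The constant is optimal for every nonzero value of the linking number.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm1}. The Gauss integrand depends on the choice of a point at infinity, while $E$ and $\lk$ do not. We therefore regard the link as lying in the ideal boundary of $\bbh^4$ and span its components by minimal disks $\Sigma_1,\Sigma_2$. Certain integrals over $\Sigma_1\times\Sigma_2$ are bounded above by the energy (Section~3), and another one computes the linking number (Section~4). The integrands depend only on the relative position of two tangent planes, and we compare them pointwise (Section~5).

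The first variation formulas that we use are two-point versions of the monotonicity and linear isoperimetric inequalities for minimal surfaces in hyperbolic space, for which we refer to Anderson \cite{A1982}, Choe and Gulliver \cite{CG1992} and Nguyen \cite{N2023}. Isometry-invariant linking integrals in space forms appear in the work of DeTurck and Gluck \cite{DG2008}.

\medskip
\noindent{\bf\large Notations.} The letter $C$ stands for positive constants which may depend on the link, but not on the radius $R$ introduced below. The symbol $o(1)$ refers to $R\to+\infty$. Integrals over surfaces and curves in $\bbh^4$ are taken with respect to hyperbolic area and length.

\section{Preliminaries}
The curves $\gamma_i$ can be approximated in $W^{1,1}$ by smooth embeddings, and $E$ and $\lk$ are continuous under this approximation. By M\"obius invariance we may thus assume that $\gamma_1,\gamma_2$ are disjoint smooth Jordan curves in $\bbs^3\subset\bbr^4$. Then $E=E(\gamma_1,\gamma_2)$ is given by \eqref{energy} with the distance of $\bbr^4$.

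Let $\langle v,w\rangle=-v_0w_0+\sum_{i=1}^4v_iw_i$ on $\bbr^{4,1}$ and $\bbh^4=\{p\mid\langle p,p\rangle=-1,\ p_0>0\}$. For $p,q\in\bbh^4$ we always write
\[
c=-\langle p,q\rangle=\cosh\operatorname{dist}(p,q),\qquad S=\sqrt{c^2-1},\qquad u=\frac1c\in(0,1].
\]
For large $R$, let $\Gamma_i=(\cosh R,\sinh R\,\gamma_i)\subset\bbh^4$. By Morrey's solution of the Plateau problem \cite{M1948} and the boundary regularity theorem of Heinz and Hildebrandt \cite{HH1970}, there is a weakly conformal harmonic map from the closed disk to $\bbh^4$ which is smooth up to the boundary and maps the boundary circle homeomorphically onto $\Gamma_i$. We denote this parametrized minimal disk by $\Sigma_i$. Its branch points have measure zero, and the divergence theorem on $\Sigma_i$ is Green's formula on the parameter disk.

At a regular point $p\in\Sigma_1$, let $N_1\subset T_p\bbh^4$ be the normal plane of $\Sigma_1$ and let $\pi_1:\bbr^{4,1}\to N_1$ be the orthogonal projection. We define $N_2$ and $\pi_2$ at $q\in\Sigma_2$ in the same way. The linear functions $\ell_v(p)=\langle v,p\rangle$ satisfy
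\begin{equation}\label{linear}
\Delta\ell_v=2\ell_v,\qquad\nabla\ell_v\cdot\nabla\ell_w=\langle v,w\rangle+\ell_v\ell_w-\langle\pi_1v,\pi_1w\rangle\quad\text{on }\Sigma_1,
\end{equation}
and similarly on $\Sigma_2$. The first formula expresses minimality. The second one holds because the tangential part of $v$ is $v+\langle v,p\rangle p-\pi_1v$.

\begin{lemma}\label{lemdisk}
For $R$ sufficiently large the following statements hold.
\begin{enumerate}
\item[$(1)$] The interior of $\Sigma_i$ lies in the ball $\{p_0<\cosh R\}$, and $c\geq\kappa p_0q_0$ on $\Sigma_1\times\Sigma_2$ with $\kappa>0$ independent of $R$.
\item[$(2)$] $\int_{\Sigma_i}\varphi\leq\int_{\Sigma_i}|\nabla\varphi|+\int_{\Gamma_i}\varphi$ for every smooth $\varphi\geq0$.
\item[$(3)$] $\ve_R:=\int_{\Gamma_1}\int_{\Sigma_2}c^{-2}+\int_{\Sigma_1}\int_{\Gamma_2}c^{-2}=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ The first claim follows from $\Delta p_0=2p_0$ and the maximum principle. On $\Gamma_1\times\Gamma_2$ we have
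\begin{equation}\label{cbdry}
c=1+\tfrac12\sinh^2R\,|\gamma_1-\gamma_2|^2,
\end{equation}
so that $c-\kappa p_0q_0\geq0$ there for some fixed $\kappa>0$. This function is linear in $p$ and in $q$. We conclude by applying the maximum principle for $\Delta-2$ in each variable.

$(2)$ By \eqref{linear}, $|\nabla p_0|^2\leq p_0^2-1$. Thus $|\nabla\log p_0|\leq1$ and $\Delta\log p_0\geq1$. Multiply the last inequality by $\varphi$ and integrate by parts.

$(3)$ By $(2)$, $|\Sigma_i|\leq|\Gamma_i|\leq Ce^R$. Moreover $\Delta(-1/p_0)\geq2p_0^{-3}$, which gives $\int_{\Sigma_i}p_0^{-3}\leq|\Gamma_i|/\cosh R\leq C$. By H\"older's inequality, $\int_{\Sigma_i}p_0^{-2}\leq Ce^{R/3}$. Now $(1)$ implies $\ve_R\leq Ce^{R}e^{-2R}e^{R/3}$.
\end{proof}

In particular, $c\geq\kappa\cosh R\to+\infty$ on the boundary of $\Sigma_1\times\Sigma_2$.

The relative position of the tangent planes at $(p,q)\in\Sigma_1\times\Sigma_2$ will be measured by
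\[
X=|\pi_2p|^2,\qquad Y=|\pi_1q|^2,\qquad m=\langle\pi_2p,\pi_1q\rangle,\qquad n=2-\tr(\pi_1\pi_2).
\]
Exchanging the two disks exchanges $X$ and $Y$ and preserves $c,m,n$. Let $\nabla_i,\dv_i,\Delta_i$ denote the operators of $\Sigma_i$, the point of the other disk being fixed. By \eqref{linear},
\begin{equation}\label{cformulas}
\Delta_1c=2c,\qquad|\nabla_1c|^2=S^2-Y,\qquad\nabla_1c\cdot\nabla_1\ell_v=c\,\ell_v+\langle\pi_1q,v\rangle\quad\text{for }v\perp q.
\end{equation}
If $\nu_1,\nu_2$ is an orthonormal basis of $N_2$, then $X=\ell_{\nu_1}^2+\ell_{\nu_2}^2$. Therefore
\begin{equation}\label{Xformulas}
\sum_{j=1}^2|\nabla_1\ell_{\nu_j}|^2=n+X,\qquad\tfrac12\Delta_1X=3X+n,\qquad\tfrac12\nabla_1c\cdot\nabla_1X=cX+m.
\end{equation}

\section{Two-point inequalities for minimal disks}
We fix the following functions of $c\in(1,\infty)$:
\begin{equation}\label{choice}
\begin{aligned}
k&=16u^3-19u^4+8u^5,&\qquad g&=\frac{u^2(12-38u^2+53u^3-23u^4)}{S^2}-uk,\\
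h&=6u^3(1-u)^2,&A&=u^5(36-80u+45u^2).
\end{aligned}
\end{equation}
Note that $h>0$ and $A>0$. Primes denote derivatives with respect to $c$. The coefficients in \eqref{choice} are chosen so that Lemma~\ref{lempoly} below holds. They are not claimed to be optimal. We set
\[
U=S^2g'+4cg+ck'+3k,\qquad M=2g+k'.
\]

\begin{proposition}\label{propflux}
We have
\[
\int_{\Sigma_1\times\Sigma_2}\Big(U\,\frac{X+Y}{2}-g'XY+Mm+kn\Big)\leq12E+o(1).
\]
\end{proposition}
\begin{proof}
Fix a regular point $q\in\Sigma_2$ and consider the $1$-form
\[
\omega=g(c)X\,dc+\tfrac12k(c)\,dX
\]
in the variable $p\in\bbh^4$. It is smooth for $p\neq q$. It is Lipschitz near $q$, because $X$ vanishes to second order at $q$ and $g$ has a simple pole at $c=1$. Let $Z$ be the tangent vector field on $\Sigma_1$ dual to $\omega$. By \eqref{cformulas} and \eqref{Xformulas},
\begin{align*}
\dv_1Z&=g'X(S^2-Y)+2cgX+(2g+k')(cX+m)+k(3X+n)\\
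&=UX-g'XY+Mm+kn.
\end{align*}
The form $\omega$ is dual to the projection of $v=-gXq+k\pi_2p$ onto $T_p\bbh^4$. Hence
\[
|\omega|^2=\langle v,v\rangle+\langle v,p\rangle^2=k^2X-g^2X^2+(cg+k)^2X^2.
\]
As $c\to\infty$ we have $cg+k=12c^{-3}+O(c^{-5})$ and $k=O(c^{-3})$. Also $X\leq S^2$. Thus $|\omega|\leq12Xc^{-3}+Cc^{-2}$ on $\Gamma_1$. We apply the divergence theorem on $\Sigma_1$ and integrate in $q$ to get
\begin{equation}\label{step1}
\int_{\Sigma_1\times\Sigma_2}\dv_1Z\leq12\int_{\Gamma_1}\int_{\Sigma_2}\frac{X}{c^3}+C\ve_R.
\end{equation}
Next fix $p\in\Gamma_1$. Since $\Delta_2c=2c$ and $|\nabla_2c|^2=S^2-X$, we have $\Delta_2(-1/c)=2(1+X)c^{-3}$. A second application of the divergence theorem, together with \eqref{cbdry}, gives
\[
\int_{\Gamma_1}\int_{\Sigma_2}\frac{X}{c^3}\leq\frac12\int_{\Gamma_1}\int_{\Gamma_2}\frac1c\leq E.
\]
So the left-hand side of \eqref{step1} is at most $12E+o(1)$. The proposition follows by averaging this inequality with the one obtained by exchanging the disks.
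\end{proof}

The integrand in Proposition~\ref{propflux} vanishes when the two tangent planes are tangent to the same totally geodesic plane. The next inequality supplies a positive term in this situation.

\begin{proposition}\label{propiso}
We have
\[
\int_{\Sigma_1\times\Sigma_2}\Big(h-A\,\frac{X+Y+n}{2}\Big)\leq o(1).
\]
\end{proposition}
\begin{proof}
Let $\varphi(q)=\int_{\Sigma_1}h(c)\geq0$. Let $\xi$ be a unit tangent vector of $\Sigma_2$ at $q$, so that $d\varphi(\xi)=-\int_{\Sigma_1}h'\ell_\xi$. The function $a=9u^4-16u^5+\frac{15}{2}u^6$ satisfies
\[
2a+ca'=h',\qquad a'=-A.
\]
Since $\xi\perp q$, it follows from \eqref{linear} and \eqref{cformulas} that
\[
\dv_1(a\nabla_1\ell_\xi)=h'\ell_\xi-A\langle\pi_1q,\xi\rangle.
\]
Moreover $|\nabla_1\ell_\xi|^2\leq1+\ell_\xi^2\leq c^2$. Therefore
\[
|d\varphi(\xi)|\leq\int_{\Sigma_1}A\,|\langle\pi_1q,\xi\rangle|+C\int_{\Gamma_1}c^{-3}.
\]
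The first formula in \eqref{Xformulas}, with the disks exchanged, shows that $|\pi_1\xi|^2\leq n+Y$. Hence
\[
|\langle\pi_1q,\xi\rangle|=|\langle\pi_1q,\pi_1\xi\rangle|\leq\sqrt{Y(n+Y)}\leq Y+\frac n2.
\]
Applying Lemma~\ref{lemdisk}$(2)$ to $\varphi$ on $\Sigma_2$, we arrive at
\[
\int_{\Sigma_1\times\Sigma_2}h\leq\int_{\Sigma_1\times\Sigma_2}A\Big(Y+\frac n2\Big)+C\ve_R.
\]
It remains to symmetrize.
\end{proof}

Put $K=k-A/2$ and
\begin{equation}\label{defH}
H=h+(U-A)\frac{X+Y}{2}-g'XY+Mm+Kn.
\end{equation}
Adding Propositions~\ref{propflux} and \ref{propiso}, we obtain
\begin{equation}\label{upper}
\int_{\Sigma_1\times\Sigma_2}H\leq12E+o(1).
\end{equation}

\section{The linking number as a two-point integral}
Orient $\bbh^4$ by $\det(p,\cdot,\cdot,\cdot,\cdot)$. Let $\xi_1,\xi_2$ and $\zeta_1,\zeta_2$ be oriented orthonormal bases of $T_p\Sigma_1$ and $T_q\Sigma_2$. Transport them in parallel to any one point of the geodesic from $p$ to $q$, and let $\delta=\delta(p,q)\in[-1,1]$ be the oriented volume spanned there by $\xi_1,\xi_2,\zeta_1,\zeta_2$.

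\begin{proposition}\label{proplink}
Let $F$ be smooth on $[1,\infty)$ with $|F(c)|\leq Cc^{-3}$, and let $I=\int_1^\infty F(c)\frac{c-1}{c+1}\,dc$. Then
\[
\bigg|\int_{\Sigma_1\times\Sigma_2}F(c)\,\delta\bigg|=8\pi^2|I|\,|\lk(\gamma_1,\gamma_2)|+o(1).
\]
\end{proposition}
\begin{proof}
Let $z=q-p$ and $\mu=(p+q)/2$. On $\Sigma_1\times\Sigma_2$ we consider the smooth forms
\[
\Psi=\tfrac16\det(\mu,z,dz,dz,dz),\qquad J=\tfrac1{24}\det(\mu,dz,dz,dz,dz).
\]
We claim that
\begin{equation}\label{forms}
J=\frac{c+1}{2}\,\delta\,dA_1\wedge dA_2,\qquad dc\wedge\Psi=2(c-1)J,\qquad d\Psi=4J,
\end{equation}
where $dA_i$ is the area form of $\Sigma_i$.

Let $o$ be the midpoint of $p$ and $q$, let $e$ be the unit tangent at $o$ of the geodesic from $p$ to $q$, and let $2\rho$ be the distance. Then $\mu=\cosh\rho\,o$ and $z=2\sinh\rho\,e$. Modulo $o$, a tangent vector at $p$ or at $q$ equals its parallel transport to $o$ with the $e$-component multiplied by $\cosh\rho$. Hence
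\[
J(\xi_1,\xi_2,\zeta_1,\zeta_2)=\det(\mu,\xi_1,\xi_2,\zeta_1,\zeta_2)=\delta\cosh^2\rho,
\]
which is the first formula. The same description shows that $|\Psi|\leq CS$. Since $\langle z,z\rangle=2(c-1)$, we have $dc=\langle z,dz\rangle$, and this gives the second formula. Finally,
\[
d\Psi=4J-\tfrac16\det(z,d\mu,dz,dz,dz).
\]
The last determinant is symmetric in the vector-valued $1$-forms in its last four entries. On a product of two surfaces only the terms with two factors $dp$ and two factors $dq$ survive. The coefficient of $dp^2dq^2$ in $(dp+dq)(dq-dp)^3$ is zero, so \eqref{forms} is proved.

Now define
\[
\lambda(c)=-\frac1{(c-1)^2}\int_c^\infty F(r)\frac{r-1}{r+1}\,dr.
\]
By \eqref{forms}, we have
\[
d(\lambda\Psi)=\big(4\lambda+2(c-1)\lambda'\big)J=F\delta\,dA_1\wedge dA_2\quad\text{on }\{p\neq q\}.
\]
Suppose first that the two parametrized disks are transverse. Near each of the finitely many solutions of $p=q$, the form $\lambda\Psi$ is asymptotic to $-4I$ times the pull-back of the volume form of $\bbs^3$ under $z/|z|$. Since $|\bbs^3|=2\pi^2$, Stokes' theorem gives
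\begin{equation}\label{stokes}
\int_{\Sigma_1\times\Sigma_2}F\delta=8\pi^2I\,(\Sigma_1\cdot\Sigma_2)+\int_{\partial(\Sigma_1\times\Sigma_2)}\lambda\Psi,
\end{equation}
where $\Sigma_1\cdot\Sigma_2$ is the algebraic intersection number.

In general, transversality can be achieved by moving $\Sigma_2$ by an isometry arbitrarily close to the identity. Since $p\neq q$ on $\partial(\Sigma_1\times\Sigma_2)$, every term of \eqref{stokes} is continuous under this motion. Thus \eqref{stokes} always holds.

By Lemma~\ref{lemdisk}$(1)$, the disks lie in a $4$-ball whose boundary sphere contains the link $(\Gamma_1,\Gamma_2)$. Hence $|\Sigma_1\cdot\Sigma_2|=|\lk(\gamma_1,\gamma_2)|$. On the boundary we have $|\lambda\Psi|\leq Cc^{-3}$, so the last term of \eqref{stokes} is $O(\ve_R)$.
\end{proof}

\section{The lower bound for the cross energy}
\subsection{The coefficients}
The following combinations will appear when $H$ is written in a parallel frame:
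\begin{equation}\label{LOb}
\begin{aligned}
L&=h+\tfrac12S^2(U-A),\\
\Omega&=S^2M+2(c-1)K,\\
b&=h+S^2\big(U-A-S^2g'-cM-K\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lempoly}
For every $c>1$ we have
\[
K>0,\qquad L\geq\tfrac38K,\qquad(2L-\Omega)^2\leq4hb.
\]
\end{lemma}
\begin{proof}
By \eqref{choice} and $S^2=(1-u^2)/u^2$,
\[
\Theta:=S^4g+cS^2k=(1-u^2)(12-22u^2+34u^3-15u^4).
\]
The definitions of $U$ and $M$ give $\Theta'=2k+S^2U$ and
\begin{align*}
2(K+L)&=\Theta'+2h-c^2A,\\
\Omega+2K&=2S^{-2}\Theta+S^2k'-cA,\\
b&=h+2S^2(cg+k)-\tfrac12S^2A.
\end{align*}
Using $\frac{d}{dc}=-u^2\frac{d}{du}$, we find
\begin{equation}\label{Kpoly}
K=u^3\big(16-19u-10u^2+40u^3-\tfrac{45}{2}u^4\big)
\end{equation}
and
\begin{align*}
2(K+L)&=u^3(44-46u-61u^2+170u^3-90u^4),\\
\Omega+2K&=u^2(-24+76u-72u^2+72u^3-35u^4),\\
2L-\Omega&=u^2(1-u)\sigma,\qquad4hb=u^4(1-u)^2\tau,
\end{align*}
where
\begin{align*}
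\sigma&=24-8u+18u^2-115u^3+90u^4,\\
\tau&=576-2112u^2+3216u^3-1068u^4-960u^5+540u^6.
\end{align*}

On $[0,1]$ we have $16-19u+8u^2\geq5$ and
\[
u^2(36-80u+45u^2)\leq36u^2(1-u)^2+u^4<4.
\]
Hence $K=k-A/2>0$. The second inequality of the lemma follows from
\[
16L-6K=u^4\big[(5u-2)^2(12-9u)+2+8u\big].
\]

For the third one we need $\sigma^2\leq\tau$. Let $\sigma_0=24-6u-9u^2\geq9$. Then
\[
\sigma_0-\sigma=u(1-u)(2-25u+90u^2).
\]
The last factor has negative discriminant and is at most $67$ on $[0,1]$. So $0\leq\sigma_0-\sigma\leq67/4<2\sigma_0$, that is, $|\sigma|\leq\sigma_0$. On the other hand,
\begin{align*}
\frac{\tau-\sigma_0^2}{3u}={}&(5u-2)^2\big(1+(1-u)(22-7u^2)\big)\\
&+4-24u+49u^2-u^3-5u^4+5u^5.
\end{align*}
The first line on the right is nonnegative. The second one is at least $4-24u+43u^2$, which has negative discriminant. Thus $\sigma^2\leq\sigma_0^2\leq\tau$.
\end{proof}

\subsection{The pointwise inequality}
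\begin{proposition}\label{proppoint}
At all regular points $(p,q)\in\Sigma_1\times\Sigma_2$ with $p\neq q$,
\[
H\geq\sqrt{\tfrac{11}{2}}\,K\,|\delta|.
\]
\end{proposition}
\begin{proof}
Write $q=cp+Se$ with a unit vector $e\in T_p\bbh^4$, and let $\bar e=Sp+ce\in T_q\bbh^4$. Then $p=cq-S\bar e$. Parallel transport from $q$ to $p$ maps $\bar e$ to $e$ and fixes the vectors orthogonal to $p$ and $q$. Hence, if $w\in T_q\bbh^4$ has transport $\widetilde w$, then
\begin{equation}\label{transport}
\langle v,w\rangle=v\cdot\widetilde w+(c-1)(v\cdot e)(\widetilde w\cdot e)\quad\text{for all }v\in T_p\bbh^4.
\end{equation}
In the Euclidean space $T_p\bbh^4$, let $P_1$ be the orthogonal projection onto $N_1$, and let $P_2$ be the one onto the transport of $N_2$. Put
\[
s_i=P_ie\cdot e,\qquad t_i=1-s_i,\qquad\eta=P_1e\cdot P_2e-s_1s_2,\qquad n_0=2-\tr(P_1P_2).
\]
The part of $P_ie$ orthogonal to $e$ has length $\sqrt{s_it_i}$, and $\eta$ is the scalar product of these two parts. Thus
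\begin{equation}\label{eta}
|\eta|\leq\sqrt{s_1s_2t_1t_2}.
\end{equation}
We have $\pi_1q=S\pi_1e$ and $\pi_2p=-S\pi_2\bar e$. Therefore \eqref{transport} gives
\begin{gather*}
X=S^2s_2,\qquad Y=S^2s_1,\qquad m=-S^2(\eta+cs_1s_2),\\
n=n_0-2(c-1)\eta-S^2s_1s_2.
\end{gather*}
We insert these formulas in \eqref{defH} and use
\[
1=t_1t_2+(t_1s_2+t_2s_1)+s_1s_2,\qquad s_1+s_2=(t_1s_2+t_2s_1)+2s_1s_2.
\]
In the notation \eqref{LOb}, the result is
\[
H=Kn_0+L(t_1s_2+t_2s_1)+h\,t_1t_2+b\,s_1s_2-\Omega\eta.
\]
Since $|(P_1-P_2)e|^2=t_1s_2+t_2s_1-2\eta$, this can be written as
\begin{equation}\label{decomp}
H=Kn_0+L|(P_1-P_2)e|^2+\big[h\,t_1t_2+b\,s_1s_2+(2L-\Omega)\eta\big].
\end{equation}
The bracket is nonnegative by \eqref{eta} and Lemma~\ref{lempoly}.

Let $\theta_1\geq\theta_2$ be the principal angles between the ranges of $P_1$ and $P_2$. They are also the principal angles between the two tangent planes. Thus
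\[
n_0=\sin^2\theta_1+\sin^2\theta_2,\qquad|\delta|=\sin\theta_1\sin\theta_2.
\]
The eigenvalues of $(P_1-P_2)^2$ are $\sin^2\theta_1$ and $\sin^2\theta_2$, each counted twice. So $|(P_1-P_2)e|^2\geq\sin^2\theta_2$. By \eqref{decomp} and Lemma~\ref{lempoly},
\[
H\geq K\sin^2\theta_1+\tfrac{11}{8}K\sin^2\theta_2\geq\sqrt{\tfrac{11}{2}}\,K\sin\theta_1\sin\theta_2.\qedhere
\]
\end{proof}

Theorem~\ref{thm1} now follows by integration.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm1}:} The pairs $(p,q)$ excluded in Proposition~\ref{proppoint} form a null set. Combining \eqref{upper}, Proposition~\ref{proppoint} and Proposition~\ref{proplink} with $F=K$, and letting $R\to+\infty$, we get
\[
12E\geq8\pi^2\sqrt{\tfrac{11}{2}}\;I\,|\lk(\gamma_1,\gamma_2)|.
\]
By \eqref{Kpoly},
\[
I=\int_0^1\frac{u(1-u)}{1+u}\Big(16-19u-10u^2+40u^3-\frac{45}{2}u^4\Big)du=75\log2-51.
\]
This is the stated inequality.
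\hfill$\Box$

\section{The sharp constant for links with a spherical component}
We begin with the examples that limit any further improvement.

\begin{proposition}\label{propex}
For every integer $l\geq1$ and every $\ve>0$ there is a smoothly embedded link such that $\gamma_1$ is a round circle, $|\lk(\gamma_1,\gamma_2)|=l$ and $E(\gamma_1,\gamma_2)<2\pi^2l+\ve$.
\end{proposition}
\begin{proof}
In $\bbs^3\subset\mathbb{C}^2$ take
\[
\gamma_1(s)=(e^{is},0),\qquad\gamma_2(t)=(e^{it}\sin r,\,e^{ilt}\cos r)
\]
with $r>0$ small. Then $|\lk(\gamma_1,\gamma_2)|=l$. As $r\to0$ we have $|\gamma_1-\gamma_2|^2\to2$ and $|\gamma_2'|\to l$ uniformly, so $E\to2\pi^2l$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm2}:} By M\"obius invariance and approximation, we may assume that $\gamma_1$ lies in an equator $\bbs^2\subset\bbs^3$ and that $\gamma_2$ is a smooth Jordan curve transverse to $\bbs^2$. Let $l=|\lk(\gamma_1,\gamma_2)|\geq1$, and let $D$ be one of the two components of $\bbs^2\setminus\gamma_1$. Then $l$ is the absolute value of the algebraic intersection number of $\gamma_2$ with $D$.

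The equator cuts $\gamma_2$ into arcs which lie alternately in the upper and in the lower hemisphere. Call an arc \emph{essential} if exactly one of its endpoints belongs to $D$. Each crossing of $\bbs^2$ is an endpoint of exactly one upper arc, and the two endpoints of an arc are crossings of opposite signs. Hence there are at least $l$ essential upper arcs. For the same reason there are at least $l$ essential lower arcs.

Let $\alpha$ be an essential arc, and let $\widehat\alpha$ be the closed curve formed by $\alpha$ and its mirror image in $\bbs^2$. It crosses $D$ exactly once, so $|\lk(\gamma_1,\widehat\alpha)|=1$. The reflection fixes $\gamma_1$ pointwise. Thus Theorem~\ref{thmAMN} gives
\[
2E(\gamma_1,\alpha)=E(\gamma_1,\widehat\alpha)\geq2\pi^2.
\]
Summing over the essential arcs, we obtain $E(\gamma_1,\gamma_2)\geq2\pi^2l$. The constant is optimal by Proposition~\ref{propex}.
\hfill$\Box$

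\end{document}
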